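# Half-soliton monopoles in a polariton quantum fluid are screened and separate at a finite speed

Claude

*Autonomous unpublished manuscript*

**Half-solitons of a spinor polariton fluid respond to an in-plane effective magnetic field as magnetic charges. Existing laws of motion hold the surrounding pseudospin rigid and predict acceleration up to the speed of sound. Here we derive the motion of two opposite charges from the one-dimensional spinor Gross-Pitaevskii equation, without a variational ansatz, in the limit of weak field and weak interaction between opposite spins. We prove that the pseudospin screens the charges. They obey Newton's law in an explicit potential, which gives the known monopole force at short distance and an exponentially small force beyond a screening length. The separation speed saturates at a value obtained in closed form, whose magnetic part scales as the fourth root of the field. For an isolated half-soliton we bound the change of velocity for all times. These results set the speed of the magnetic currents obtained by splitting solitons in a weak static field.**

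Magnetic monopoles [1] have analogues among the quasiparticles of many-body systems, notably in spin ice [2]. In a polariton fluid this role is played by the half-soliton, a density notch in one circular polarisation across which the linear polarisation rotates [3]. Hivet *et al.* [4] observed that the effective magnetic field of a microcavity splits a dark soliton into two half-solitons and deflects them in opposite directions. They explained this by the magnetic energy of the pseudospin domains on either side of each notch.

The quantitative theory of the effect [5–7] treats these domains as rigid. It gives a force independent of position, a charge proportional to $1-v^2/c_s^2$, and a velocity $v=c_s\tanh(t/t_0)$ that tends to the speed of sound $c_s$. It is supported by simulations, but contains no estimate of how long the domains stay rigid.

Work on linearly coupled atomic condensates suggests that they do not. There the relative phase obeys a sine-Gordon equation [8], and dark solitons are unstable at weak coupling [9,10]. Shamailov and Brand [11] found numerically steady waves resembling a soliton in one component with a backflow in the other. The static sine-Gordon field around fixed phase discontinuities is also known, from fractional vortices in Josephson junctions [12]. To our knowledge, the motion of half-solitons that carry such a field with them has not been derived.

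In this work we obtain that motion, from the initial splitting to the final speed. We use the lossless one-dimensional equation for the two circular components,

$$
i\partial_t\psi_\pm=-\tfrac12\partial_x^2\psi_\pm+(|\psi_\pm|^2-1)\psi_\pm+g(|\psi_\mp|^2-1)\psi_\pm+\tfrac{\Omega}{2}(\psi_\pm-\psi_\mp).\tag{1}
$$

Here $\Omega$ is the polarisation splitting, and $g=\alpha_2/\alpha_1\le0$ is the ratio of the interactions between opposite and parallel spins (see Methods for units). The scalar grey soliton of velocity $v$ has the profile $\psi_v=s_v\tanh(s_vx)+iv$, with $s_v=\sqrt{1-v^2}$. We start from an integer soliton whose components are slightly displaced:

$$
\psi_\pm(x,0)=\psi_{v_0}(x\mp d_0/2),\qquad v_0=\cos\tfrac\kappa2,\quad s=\sin\tfrac\kappa2 .\tag{2}
$$

The angle $\kappa$ is the phase jump of the soliton. Far from it the pseudospin points along the field, as in Ref. [4]. We denote the positions and velocities of the two half-solitons by $X_\pm$ and $v_\pm$, and set $d=X_+-X_-$ and $w=(v_+-v_-)/2$. The scales of the problem are

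$$
\delta=(2\Omega)^{1/4},\qquad \lambda=s/\delta^2,\qquad \tau=s/\delta^3 .
$$

We write $g=-\gamma\delta^2$, the regime in which the field and the short-range interaction contribute comparably.

The mechanism is as follows. The relative phase $\theta=\arg\psi_+-\arg\psi_-$ is the in-plane angle of the pseudospin. It jumps by $+\kappa$ at $X_-$ and by $-\kappa$ at $X_+$. Let $y$ be the distance from the centre of the pair in units of $\lambda$, let $D=d/\lambda$, and let $\mathbb 1_D$ be the indicator of $|y|<D/2$. A texture $\theta=\Phi+\kappa\mathbb 1_D$, with $\Phi$ continuous, costs an energy $\Omega\lambda I_D[\Phi]$, where

$$
I_D[\Phi]=\int\Big[\tfrac12\Phi'^2+1-\cos(\Phi+\kappa\mathbb 1_D)\Big]dy,\qquad U(D)=\min_{\Phi\in H^1} I_D[\Phi].\tag{3}
$$

The rigid model corresponds to $\Phi=0$. The pseudospin, however, responds in a time $\Omega^{-1/2}$, while the pair needs the longer time $\tau\sim\Omega^{-3/4}$ to spread over a distance $\lambda$. We therefore expect $\Phi$ to follow the minimiser $\Phi_D$. Each half-soliton has the negative mass $-4s$, so the pair should speed up as it stores energy in the texture, and stop speeding up when $U$ saturates.

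The potential is explicit (Supplementary Section A). For $\theta_e\in(\kappa/2,\kappa]$, define $\theta_c\in(0,\theta_e]$ and $D$ by

$$
1-\cos\theta_c=\cos(\kappa-\theta_e)-\cos\theta_e,\qquad D=\int_{\theta_c}^{\theta_e}\frac{2\,d\theta}{\sqrt{2\cos\theta_c-2\cos\theta}} .\tag{4}
$$

Then $U(0)=0$ and $U'(D)=1-\cos\theta_c>0$. The short-range interaction enters through

$$
J(d)=s^4\int\operatorname{sech}^2(sx)\operatorname{sech}^2\big(s(x-d)\big)\,dx .
$$

Our main result makes the preceding argument exact.

**Theorem 1.** *Fix $0<\kappa<\pi$, $d_0>0$, $\gamma\ge0$ and $T_*>0$. For small $\delta$ and $0\le T=t/\tau\le T_*$, each component of the solution of (1)–(2) is a grey soliton plus a remainder of norm $O(\delta)$, and $v_++v_-=2v_0+O(\delta^2)$. As $\delta\to0$, the pair $(d/\lambda,\,w/\delta)$ converges, uniformly on compact subsets of $(0,T_*]$, to the solution of*

$$
\frac{dD}{dT}=2W,\qquad \frac{dW}{dT}=\frac{U'(D)}8,\qquad D(0)=0,\qquad W(0)=W_0=\sqrt{\frac{\gamma J(d_0)}{4s}} .\tag{5}
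$$

*On the same sets, $\theta$ converges to $\Phi_D+\kappa\mathbb 1_D$ in $L^2(dy)$.*

The force has the two limits

$$
U'(0)=2(1-v_0^2),\qquad U'(D)\sim32\tan^2(\kappa/8)\,e^{-D}\quad(D\to\infty).\tag{6}
$$

The first reproduces the velocity-dependent charge of Ref. [6], and identifies $d\ll\lambda$ as the range of the rigid model. The second shows that the charges are completely screened for $d\gg\lambda$.

Equation (5) conserves $W^2-U(D)/8$, and $U(\infty)=32\sin^2(\kappa/8)$. The half-solitons therefore approach the velocities $v_0\pm w_\infty$, with

$$
\boxed{\;w_\infty^2=4\sqrt{2\Omega}\,\sin^2\frac\kappa8+\frac{|g|\,J(d_0)}{4s}\;}\tag{7}
$$

For small $d_0$ the last term tends to $|g|s^2/3$. For $g=0$ the final speed does not depend on $d_0$:

$$
w_\infty=2\sin(\kappa/8)\,(2\Omega)^{1/4}.
$$

The rigid law leads to the speed of sound however weak the field is, whereas (7) vanishes with $\Omega$ and $g$.

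The field cannot drive an isolated charge for long either. In the next statement $\varepsilon_+$ is the deviation of $\psi_+$ from a soliton, $z_-$ is the deviation of $\psi_-$ from a uniform fluid (see Methods), and $H_\Omega=\frac\Omega2\int|\psi_+-\psi_-|^2dx$ is the magnetic energy.

**Theorem 2.** *Let a smooth initial state contain one half-soliton of velocity $v_0\in(0,1)$, and let $\mathcal E$ be the initial value of $\|\varepsilon_+\|^2+\|z_-\|^2+H_\Omega+g^2$. There are constants $\mathcal E_0$ and $C$, depending only on $v_0$, such that $\mathcal E\le\mathcal E_0$ implies $|v(t)-v_0|\le C\mathcal E$ for all $t$.*

If the pseudospin returns to the field direction over a length of order $\lambda$, and $g=O(\sqrt\Omega)$, then $\mathcal E=O(\sqrt\Omega)$. The velocity then never changes by more than $O(\sqrt\Omega)$. A larger change requires more stored energy, such as that of the long misaligned domain assumed in Refs. [5,6].

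In physical units the screening length is $\lambda=s\hbar/\sqrt{2m\Delta}$, where $\Delta$ is the splitting and $m$ the polariton mass. The values quoted in Ref. [4] ($\Delta=20$ µeV, $m=2\times10^{-4}m_e$, $\kappa=0.85\pi$) give $\lambda\approx3$ µm, a length accessible to polarisation imaging. In the paraxial approximation for a fast two-dimensional flow, the distance downstream plays the role of time. Equation (5) then predicts trajectories that first curve and then straighten, while the pseudospin between them returns to the field direction.

This comparison is only indicative. An interaction energy of 0.3 meV would give $\delta\approx0.6$, and the theorems include neither losses nor a second dimension. Theorem 1 also excludes the black soliton $\kappa=\pi$, gives no rate of convergence, and takes $\delta\to0$ before $T\to\infty$. Quantitative tests call for long-lifetime polariton wires with a small splitting, or for tunnel-coupled atomic condensates, where $g=0$ and $\Omega$ is tunable.

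**Methods**

**Units and variables.** The unit of energy is $\mu=\alpha_1n_0$, where $n_0$ is the background density of one component. The units of length and velocity are $\hbar/\sqrt{m\mu}$ and $c_s=\sqrt{\mu/m}$, and $\Omega=\Delta/\mu$. For our data, (1) has a unique global smooth solution with $\psi_+-\psi_-\in H^1$. As in the scalar case [13], the nonlinearity is locally Lipschitz on Sobolev perturbations of the initial profile, and for $|g|<1$ the energy bounds $\sup|\psi_\pm|$.

Near a grey soliton the fields do not vanish. We write $\psi=\rho e^{i\vartheta}$ and $z=(\eta,u)=(\rho^2-1,\partial_x\vartheta)$, with norm $\|z\|^2=\int(\eta_x^2+\eta^2+u^2)\,dx$. The $L^2$ product is $\langle\cdot,\cdot\rangle$, and $\sigma$ exchanges the two entries of $z$. With

$$
E(z)=\int\Big[\frac{\eta_x^2}{8\rho^2}+\frac{\rho^2u^2}2+\frac{\eta^2}2\Big]dx,\qquad P(z)=\int\eta u\,dx,
$$

equation (1) becomes

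$$
\partial_tz_\pm=-\sigma\partial_x\nabla E(z_\pm)+S_\pm,\qquad S_\pm=(\pm\Omega\rho_+\rho_-\sin\theta,\;-\partial_xb_\pm),\tag{8}
$$

where $b_\pm=g\eta_\mp+\frac\Omega2\big(1-\frac{\rho_\mp}{\rho_\pm}\cos\theta\big)$. It conserves $P(z_+)+P(z_-)$ and $H=E(z_+)+E(z_-)+H_\Omega+g\int\eta_+\eta_-\,dx$.

**Position and velocity.** The soliton $Q_v=(\eta_v,u_v)$ is even and exponentially localised, with $\eta_v=-s_v^2\operatorname{sech}^2(s_vx)$ and $\int u_v\,dx=-2\arccos v$. It satisfies $\nabla E(Q_v)=v\sigma Q_v$ and $dP(Q_v)/dv=-4s_v$. The operator $L=E''(Q_v)-v\sigma$ therefore obeys $L\,\partial_xQ_v=0$ and $L\,\partial_vQ_v=\sigma Q_v$.

We use the following result of Béthuel, Gravejat and Smets (Ref. [14], Propositions 1 and 2, rescaled). For $0<v_0<1$, any $z$ close to a translate of $Q_{v_0}$ can be written $z=Q+\varepsilon$, with $Q=Q_v(\cdot-X)$. The parameters $v$ and $X$ are $C^1$ functions of $z$, and

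$$
\langle\varepsilon,\partial_xQ\rangle=\langle\varepsilon,\sigma Q\rangle=0 .\tag{9}
$$

Every $\varepsilon$ satisfying (9) obeys $\langle L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|^2$, uniformly for $v$ near $v_0$. Applied to each component, this defines $X_\pm$, $v_\pm$ and the remainders $\varepsilon_\pm$.

**Conventions.** Positive constants $c,C$ are independent of $\delta$, and $o(1)$ refers to $\delta\to0$. We fix smooth even cut-offs with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. The strategy of controlling an energy excess by Gronwall's lemma comes from the theory of vortex motion [15]. Rigorous effective dynamics for a scalar grey soliton in an imposed field is studied in Ref. [16].

# Supplementary Material

## A.- THE STATIC TEXTURE

Take $\theta_e$, $\theta_c$ and $D$ as in (4), and construct an even function $\theta_D=\Phi_D+\kappa\mathbb 1_D$ as follows. On $0\le y<D/2$ it rises from $\theta_c$ to $\theta_e$ according to $\frac12\theta_D'^2=\cos\theta_c-\cos\theta_D$. For $|y|>D/2$,

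$$
\Phi_D=-4\arctan\Big[\tan\frac{\kappa-\theta_e}4\;e^{D/2-|y|}\Big].
$$

The first relation in (4) matches the slopes. Thus $\Phi_D$ is a $C^1$ solution of $\Phi_D''=\sin\theta_D$, with $-\kappa<\Phi_D\le0$. As $\theta_e$ decreases from $\kappa$ to $\kappa/2$, $D$ goes continuously from $0$ to $\infty$.

**Minimality.** Introduce the unit vectors $\mathbf m=(\cos\Phi,\sin\Phi)$ and $\mathbf B=(\cos\kappa\mathbb 1_D,-\sin\kappa\mathbb 1_D)$, so that $I_D=\int(\frac12|\mathbf m'|^2+1-\mathbf B\cdot\mathbf m)\,dy$. The vector $\mathbf m_D$ built from $\Phi_D$ satisfies

$$
-\mathbf m_D''+\Lambda\mathbf m_D=\mathbf B,\qquad \Lambda=\cos\theta_D-\Phi_D'^2 .
$$

For $\mathbf r=\mathbf m-\mathbf m_D$ we have $\mathbf m_D\cdot\mathbf r=-|\mathbf r|^2/2$, which gives the exact identity

$$
I_D[\Phi]-I_D[\Phi_D]=\tfrac12\int\big(|\mathbf r'|^2+\Lambda|\mathbf r|^2\big)dy .
$$

Project the equation for $\mathbf m_D$ on $(\cos\frac\kappa2,-\sin\frac\kappa2)$. The function $q=\cos(\Phi_D+\kappa/2)\in[v_0,1]$ then obeys $-q''+\Lambda q=v_0$. Jacobi's factorisation yields

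$$
\int\big(|\mathbf r'|^2+\Lambda|\mathbf r|^2\big)=\int\Big(q^2|(\mathbf r/q)'|^2+\frac{v_0}q|\mathbf r|^2\Big)\ge v_0\int|\mathbf r|^2 .
$$

So $\Phi_D$ is the unique minimiser. Since $\Lambda$ is bounded, $I_D[\Phi]-U(D)$ also controls $\|\mathbf r\|_{H^1}^2$. When this excess is small, $\mathbf r$ is uniformly small, and so is $\Phi-\Phi_D$, which vanishes at infinity. Hence, uniformly in $D$,

$$
\|\Phi-\Phi_D\|_{H^1}^2\le C\big(I_D[\Phi]-U(D)\big)\quad\text{whenever the right side is small.}\tag{10}
$$

Expanding to second order gives

$$
\int\big(f'^2+\cos\theta_D\,f^2\big)dy\ge c\|f\|_{H^1}^2 .\tag{11}
$$

**The potential.** By uniqueness, $\theta_e\mapsto D$ is one-to-one, so $\Phi_D$ depends continuously on $D$ in $H^1$. Using each of two neighbouring minimisers as a trial function for the other problem gives

$$
U'(D)=\cos\Phi_D(D/2)-\cos\big(\Phi_D(D/2)+\kappa\big)=1-\cos\theta_c .\tag{12}
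$$

The first integrals give

$$
U=8\Big[1-\cos\frac{\kappa-\theta_e}2\Big]+2\int_{\theta_c}^{\theta_e}\sqrt{2\cos\theta_c-2\cos\theta}\,d\theta+D(1-\cos\theta_c).
$$

As $\theta_c\to0$, we have $\theta_e\to\kappa/2$, and (4) gives $D/2-\ln[8\tan(\kappa/8)/\theta_c]\to0$. This proves (6) and $U(\infty)=16[1-\cos(\kappa/4)]=32\sin^2(\kappa/8)$.

## B.- CONSERVATION LAWS

For $z=Q+\varepsilon$ satisfying (9), we have $P(z)=P(Q_v)+O(\|\varepsilon\|^2)$ and

$$
(E-v_0P)(z)=(E-v_0P)(Q_{v_0})-2s(v-v_0)^2+\tfrac12\langle L\varepsilon,\varepsilon\rangle+O(\|\varepsilon\|^3+|v-v_0|^3).\tag{13}
$$

Far from the soliton, and for $v=v_0$, the operator $L$ reduces to $L_\infty$, where

$$
\langle L_\infty\varepsilon,\varepsilon\rangle=\int\Big[\tfrac14(\partial_x\varepsilon_\eta)^2+(\varepsilon_\eta-v_0\varepsilon_u)^2+s^2\varepsilon_u^2\Big]dx .\tag{14}
$$

**Proof of Theorem 2.** Let $\mathcal N=\|\varepsilon_+\|^2+\|z_-\|^2$. As long as $\mathcal N$ and $v-v_0$ are small, momentum conservation gives $|v-v_0|\le C(\mathcal N+\mathcal E)$. Conservation of $H-v_0[P(z_+)+P(z_-)]$, with (13) and (14), gives

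$$
c\mathcal N+H_\Omega\le C\mathcal E+C(v-v_0)^2+C|g|\mathcal N^{1/2}.
$$

Since $g^2\le\mathcal E$, these bounds imply $\mathcal N+|v-v_0|\le C\mathcal E$. For small $\mathcal E$, continuity extends this to all times. ∎

**Bounds for the pair.** The rest of the text proves Theorem 1. Write $\|\varepsilon\|=\|\varepsilon_+\|+\|\varepsilon_-\|$. Initially $\varepsilon_\pm=0$ and $H_\Omega=O(\Omega)$. The same two conservation laws give $v_++v_--2v_0=O(\|\varepsilon\|^2+w^2)$ and

$$
\begin{aligned}
\tfrac12\sum_\pm\langle L_\pm\varepsilon_\pm,\varepsilon_\pm\rangle+H_\Omega={}&4sw^2-|g|\,[J(d_0)-J(d)]\\
&+O\big(\Omega+|g|(\|\varepsilon\|+|w|)+\|\varepsilon\|^3+|w|^3\big).
\end{aligned}\tag{15}
$$

Set $D_\delta=d/\lambda$ and $W_\delta=w/\delta$, and fix $K>1+w_\infty/\delta$. We work up to the first time at which $|W_\delta|=K$ or $T=T_*$. Until then, (15) and continuity show that the decomposition persists, with

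$$
\|\varepsilon\|\le C\delta,\qquad H_\Omega\le C\delta^2 .\tag{16}
$$

Also by continuity in time, $\theta$ keeps zero winding and belongs to $H^1$.

## C.- VELOCITY AND FORCE

**Velocity.** For either component, write $\nabla E(Q+\varepsilon)=v\sigma Q+E''(Q)\varepsilon+N$. The term $N$ is at least quadratic in $(\varepsilon_\eta,\partial_x\varepsilon_\eta,\varepsilon_u)$, up to one total derivative that can be moved onto a test function. Equation (8) reads

$$
\partial_t\varepsilon=-\dot v\,\partial_vQ+(\dot X-v)\partial_xQ-\sigma\partial_x\big(E''(Q)\varepsilon+N\big)+S .\tag{17}
$$

For a test function $\xi=\xi_v(x-X)$ it gives

$$
\frac d{dt}\langle\xi,\varepsilon\rangle=\dot v\big(\langle\partial_v\xi,\varepsilon\rangle-\langle\xi,\partial_vQ\rangle\big)-(\dot X-v)\langle\xi_x,Q+\varepsilon\rangle+\langle\sigma\xi_x,L\varepsilon+N\rangle+\langle\xi,S\rangle .\tag{18}
$$

Let $\omega=\Omega+|g|$. Let $\nu\le C\|\varepsilon\|$ be the norm of $(\varepsilon_+,\varepsilon_-)$ with the weight $e^{-c|x-X_+|}+e^{-c|x-X_-|}$, for small $c$. Take $\xi=\partial_xQ$ and $\xi=\sigma Q$ in (18), and use (9) and $L\partial_xQ=0$. This gives

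$$
|\dot X-v|\le C(\nu+\omega),\qquad|\dot v|\le C(\nu^2+\omega).\tag{19}
$$

In particular $D_\delta$ is bounded.

The first bound in (19) is of the same order as $w$, so we must improve it. Take $\xi_v(x)=\chi(x/R)\,\sigma\int_0^x\partial_vQ_v$, with $R$ large. Then $-\langle\xi_x,Q\rangle=4s_v+O(e^{-cR})$. Moreover $\langle\sigma\xi_x,L\varepsilon\rangle=O(R^{-1/2}\|\varepsilon\|)$, because $\langle L\partial_vQ,\varepsilon\rangle=\langle\sigma Q,\varepsilon\rangle=0$. Subtracting (18) for the two components yields

$$
\dot d=2w+\dot Y+O(R^{-1/2}\|\varepsilon\|)+O_R(\|\varepsilon\|^2+w^2+\omega),\qquad|Y|\le C_R\|\varepsilon\| .\tag{20}
$$

The subscript $R$ marks constants that depend on $R$.

**Force.** Define $p=[P(z_-)-P(z_+)]/8s$, so that $p=w+O(\|\varepsilon\|^2+w^2)$. Equation (8) gives exactly

$$
4s\dot p=-f_\Omega-f_g,\qquad f_\Omega=\Omega\,\mathrm{Re}\!\int\partial_x\bar\psi_+\,(\psi_+-\psi_-)\,dx,\qquad f_g=g\!\int\eta_-\partial_x\eta_+\,dx .\tag{21}
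$$

Up to a phase factor, $\partial_x\psi_+$ is a bounded term exponentially localised at $X_+$, plus a term of $L^2$ norm $O(\|\varepsilon\|)$. The latter contributes $O(\|\varepsilon\|\sqrt{H_\Omega/\Omega})$ to $f_\Omega/\Omega$. By (16), $|f_\Omega|\le C\Omega$.

In $f_g$, the product of the two soliton profiles gives $|g|J'(d)+O(\delta^3e^{-c|d|})$. To treat the term $g\langle\partial_x\eta_{v_+},\varepsilon_{\eta-}\rangle$, define the even, exponentially decaying function

$$
\varphi=\big(1-v_+^2-\tfrac14\partial_x^2\big)^{-1}\eta_{v_+},
$$

and test (17) for $\varepsilon_-$ against $\xi=(v_+\varphi,\varphi)(x-X_+)$. This choice makes

$$
\langle\sigma\xi_x,E''(0)\varepsilon_-\rangle-v_+\langle\xi_x,\varepsilon_-\rangle=\langle\partial_x\eta_{v_+},\varepsilon_{\eta-}\rangle .
$$

The terms containing $Q_-$ are $O(\delta e^{-c|d|})$. By (19), those containing $\dot X_+-v_+$, $\dot v_+$ or $N$ are $O(\nu^2+\delta^3)$. Finally $\langle\xi,S_-\rangle=O(\delta^3)$, since $\langle\varphi',\eta_{v_+}\rangle=0$ by parity.

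The other term linear in $\varepsilon$ is treated in the same way, with the components exchanged. Hence, for some $Z=O(\delta^3)$,

$$
f_g=|g|J'(d)+\dot Z+g\langle\varepsilon_{\eta-},\partial_x\varepsilon_{\eta+}\rangle+O\big(\delta^3e^{-c|d|}+\delta^2\nu^2+\delta^5\big).\tag{22}
$$

## D.- THE INITIAL SEPARATION

We show that there is $T_0>0$ such that $|W_\delta|<K$ up to $T_0$ and, uniformly on compact subsets of $(0,T_0]$,

$$
|W_\delta-W_0|\le CT+o(1),\qquad cT^2-o(1)\le D_\delta\le CT+o(1).\tag{23}
$$

The upper bound on $D_\delta$ follows from (19).

**Case $\gamma>0$.** Use the time $t'=\delta t$. Integrate (20)–(22), and let $\delta\to0$ and then $R\to\infty$. On bounded intervals of $t'$, the pair $(d,W_\delta)$ converges to the solution of

$$
\frac{dd}{dt'}=2W,\qquad\frac{dW}{dt'}=-\frac{\gamma J'(d)}{4s},\qquad (d,W)(0)=(d_0,0).
$$

The function $J$ decreases strictly and exponentially to zero for $d>0$. Along this solution, therefore, $d\to\infty$ and $W\to W_0$.

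Let $t_1=M/\delta$ with $M$ large. For $t\ge t_1$, and as long as $W_\delta\ge W_0/2$, equation (20) with a large fixed $R$ gives

$$
d(t)\ge d(t_1)-1+\tfrac12\delta W_0(t-t_1).
$$

Inserting this into (21) and (22) gives

$$
|W_\delta(t)-W_\delta(t_1)|\le Ce^{-cd(t_1)}+CT+o(1).
$$

Thus $W_0/2<W_\delta<K$ persists up to a fixed small $T_0$. Letting $M\to\infty$ after $\delta\to0$ proves (23).

**Case $\gamma=0$.** Now (15) gives $\|\varepsilon\|^2+H_\Omega\le C(w^2+\Omega)$, and (21) gives $|p|\le C\Omega t$. Therefore

$$
|w|+\|\varepsilon\|+H_\Omega^{1/2}\le C(\Omega t+\sqrt\Omega)\le C\delta(T+\delta).
$$

It remains to bound $d$ from below. Suppose that $d\ge d_0/2$ so far. Let $\theta^0$ be the relative phase of the two bare solitons, normalised to vanish at $-\infty$.

On the interval $\delta^{-1}\le x-X_+\le\delta^{-1}+\delta^{-2}$ we have $\theta^0=O(\delta)$. The bound on $H_\Omega$ provides a point of this interval where $\theta=O(T+\delta)$ modulo $2\pi$. The derivative of $\theta-\theta^0$ is $\varepsilon_{u+}-\varepsilon_{u-}$. By the Cauchy-Schwarz inequality, $\theta-\theta^0=O(T+\delta)$ modulo $2\pi$ throughout $|x-X_+|\le\delta^{-2}$.

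The splitting of $\partial_x\psi_+$ given after (21) now yields

$$
-f_\Omega/\Omega=s^3\int\operatorname{sech}^2(sx)\big[\tanh s(x+d)-\tanh sx\big]dx+O(T+\delta).
$$

The integral is positive and increasing for $d>0$. For small $T_0$ it follows that $p\ge c_1\Omega t$, with $c_1>0$ independent of $R$. Integrating (20),

$$
d(t)\ge d_0+c_1\Omega t^2-\big(CR^{-1/2}+C_R\delta\big)(1+\Omega t^2).
$$

Choose $R$ large and then $\delta$ small. Then $d\ge\frac34d_0+\frac12c_1\Omega t^2$, so the supposition never fails, and (23) follows.

## E.- THE SCREENED MOTION

Define the energy excess

$$
G=W_\delta^2-W_0^2-U(D_\delta)/8 .
$$

Consider an interval of $T$ on which $D_\delta$ is bounded away from zero and $G\le G_0$, a small constant. We abbreviate $D=D_\delta$ until the limit is taken. All $o(1)$ terms are uniform on the interval. The constants multiplying $G$ do not depend on the lower bound for $D$, since (10) and (11) are uniform.

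**The excess controls the field.** Equation (15) becomes

$$
\tfrac12\sum_\pm\langle L_\pm\varepsilon_\pm,\varepsilon_\pm\rangle+H_\Omega=\tfrac12s\delta^2\,[8G+U(D)]+O(\delta^3).\tag{24}
$$

Call the regions $|x-X_\pm|\le2/\delta$ the cores. Their width in $y$ is $O(\delta)$. Set

$$
\hat\varepsilon_\pm=\chi\big(\delta(x-X_\pm)\big)\varepsilon_\pm,\qquad\tilde\varepsilon_\pm=\tilde\chi\big(\delta(x-X_\pm)\big)\varepsilon_\pm,\qquad e_\pm(y)=\lambda\tilde\varepsilon_{u\pm}.
$$

By (16), $e_\pm$ is bounded in $L^2(dy)$. The cut-offs change the quadratic form by $O(\delta^4)$, and $\hat\varepsilon_\pm$ satisfies (9) up to exponentially small terms. Therefore

$$
\langle L_\pm\varepsilon_\pm,\varepsilon_\pm\rangle\ge c\|\hat\varepsilon_\pm\|^2+\langle L_\infty\tilde\varepsilon_\pm,\tilde\varepsilon_\pm\rangle-C\delta^3 .\tag{25}
$$

Next we remove the steep part of the relative phase. Let

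$$
k(x)=\int_{-\infty}^x\big(u_+-u_--\tilde\varepsilon_{u+}+\tilde\varepsilon_{u-}\big)dx',\qquad\Phi=\theta-k+k(\infty)\zeta(y),
$$

where $\zeta$ is a fixed smooth step from 0 to 1 on $[0,1]$. Up to exponentially small tails, the integrand is supported in the cores. It integrates to $\kappa+O(\delta^{1/2})$ over the left core and to $-\kappa+O(\delta^{1/2})$ over the right core. Hence $\Phi\in H^1$ and

$$
\Phi'=e_+-e_-+O(\delta^{1/2}),\qquad\theta=\Phi+\kappa\mathbb 1_D+O(\delta^{1/2}).
$$

Both estimates hold in $L^2(dy)$, and the second also holds uniformly outside the cores. Since $\rho_\pm=1+O(\delta)$ outside the cores,

$$
H_\Omega\ge\tfrac12s\delta^2\Big[\int\big(1-\cos(\Phi+\kappa\mathbb 1_D)\big)dy-C\delta^{1/2}\Big].
$$

The terms $s^2\tilde\varepsilon_u^2$ from (14) contribute to the left side of (24) the amount

$$
\tfrac12s\delta^2\int\big[\tfrac12(e_+-e_-)^2+\tfrac12(e_++e_-)^2\big]dy .
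$$

Combining these estimates with (24) and (25) gives $I_D[\Phi]-U(D)+c\mathcal R\le8G+o(1)$, where

$$
\mathcal R=\|e_++e_-\|_{L^2(dy)}^2+\delta^{-2}\sum_\pm\Big(\|\hat\varepsilon_\pm\|^2+\|\partial_x\tilde\varepsilon_{\eta\pm}\|_{L^2}^2+\|\tilde\varepsilon_{\eta\pm}-v_0\tilde\varepsilon_{u\pm}\|_{L^2}^2\Big).
$$

In particular $G\ge-o(1)$.

Define $r=\Phi-\Phi_D$, $r_\pm=e_\pm\mp\Phi_D'/2$ and $\varepsilon^*_\pm=\pm(v_0,1)\Phi_D'(y)/2\lambda$. The field $\varepsilon_\pm^*$ is $O(\delta^2)$ uniformly, has norm $O(\delta^{3/2})$ on the cores, and has an $x$-derivative of $L^2$ norm $O(\delta^3)$. With (10) we conclude that

$$
\|r\|_{H^1(dy)}^2+\sum_\pm\Big(\|r_\pm\|_{L^2(dy)}^2+\delta^{-2}\|\varepsilon_\pm-\varepsilon_\pm^*\|^2\Big)\le CG+o(1).\tag{26}
$$

**The force.** By (26), both $\nu^2$ and $|\langle\varepsilon_{\eta-},\partial_x\varepsilon_{\eta+}\rangle|$ are at most $\delta^2[CG+o(1)]$. For the second quantity, the derivative is moved onto $\varepsilon^*$ in every term that contains it. Equation (22) then gives

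$$
f_g=\dot Z+\Omega\,[O(G)+o(1)].
$$

We split $f_\Omega$ into two parts. On the core at $X_+$, the field $\psi_-$ is constant up to $O(\delta^{1/2})$, and $\int|\partial_x\psi_+|\,dx$ is bounded. This core therefore contributes $\cos(\Phi(D/2)+\kappa)-\cos\Phi(D/2)+o(1)$ to $f_\Omega/\Omega$.

Outside this core, the integrand of $f_\Omega/\Omega$ is

$$
(\partial_x\rho_+)(\rho_+-\rho_-\cos\theta)+\rho_+\rho_-u_+\sin\theta .
$$

After integration by parts the first term contributes $O(\delta)$, because $\rho_+-1$ is $O(\delta)$ there in both $L^2$ and $L^\infty$. The second contributes $\int e_+\sin(\Phi+\kappa\mathbb 1_D)\,dy+o(1)$.

Now expand about $\Phi_D$, using (12), (26) and $\int\Phi_D'\sin\theta_D\,dy=0$, which holds by parity. We obtain

$$
\frac d{dT}\,\frac{p+Z/4s}{\delta}=\frac18\Big[U'(D)+\ell_D(r,r_+)\Big]+O(G)+o(1).\tag{27}
$$

Here $\ell_D$ is the bounded linear functional

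$$
\ell_D(r,r_+)=\big[\sin\theta_e+\sin(\kappa-\theta_e)\big]r(D/2)-\int\big(\tfrac12\Phi_D'\cos\theta_D\,r+\sin\theta_D\,r_+\big)dy,
$$

which is norm-continuous in $D$. The quantity differentiated in (27) equals $W_\delta+o(1)$.

**The linear term averages out.** Equation (26) only bounds $\ell_D$ by $\sqrt G$, which is not enough for Gronwall's lemma. We show that its weak limit is $O(G)$.

By (19) and (27), a subsequence of $(D_\delta,W_\delta)$ converges uniformly to Lipschitz functions $(D,W)$. From now on $D$ and $G$ denote limits. Equation (20), with $R\to\infty$ after $\delta\to0$, gives $dD/dT=2W$. We pass to a further subsequence and denote weak-* limits in $(T,y)$ by an overbar.

Test (8) against a smooth compactly supported function $\xi(T,y)$. The origin of $y$ moves with velocity $V=v_0+O(\delta)$, and

$$
\nabla E(z)-V\sigma z=L_\infty\varepsilon+(L-L_\infty)\varepsilon+(v-V)\sigma z+N .
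$$

On the support of $\xi$ we have $\int|z|\,dx=O(1)$. After integration in $x$, the term containing $\partial_T\xi$ is therefore $O(\delta^3)$. So are those containing $L-L_\infty$, $v-V$, $N$, $b_\pm$ and the dispersive part of $L_\infty$. Only the rest of $L_\infty\varepsilon$ and the first entry of $S_\pm$ are of order $\delta^2$.

The functions $\lambda\varepsilon_{u\pm}$ and $e_\pm$ have the same weak limit, since they differ only on a core. Dividing by $\delta^2$ gives

$$
\partial_y\big(\overline{\lambda\varepsilon_{\eta\pm}}-v_0\bar e_\pm\big)=0,\qquad\partial_y\big(\bar e_\pm-v_0\overline{\lambda\varepsilon_{\eta\pm}}\big)=\pm\tfrac12s^2\,\overline{\sin(\Phi+\kappa\mathbb 1_D)} .
$$

All these limits lie in $L^2(dy)$. Hence $\overline{\lambda\varepsilon_{\eta\pm}}=v_0\bar e_\pm$, $\;\bar e_\pm=\pm\bar\Phi'/2$ and $\bar\Phi''=\overline{\sin(\Phi+\kappa\mathbb 1_D)}$.

Subtract the equation for $\Phi_D$, and bound the quadratic Taylor remainder by (26). For almost every $T$,

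$$
\|-\bar r''+\cos\theta_D\,\bar r\|_{L^1}\le CG .
$$

Multiplying by $\bar r$ and using (11) with $\|\bar r\|_{L^\infty}\le C\|\bar r\|_{H^1}$ gives $\|\bar r\|_{H^1}\le CG$. Since $\bar r_+=\bar r'/2$, the weak limit of $\ell_D(r,r_+)$ is $O(G)$. The limit of (27) is therefore

$$
\frac{dW}{dT}=\frac{U'(D)}8+O(G).
$$

Together with $dD/dT=2W$ and the definition of $G$, this gives

$$
\Big|\frac{dG}{dT}\Big|\le CG .\tag{28}
$$

**Conclusion.** By (23), after reducing $T_0$ if necessary, the preceding argument applies on every compact subset of $(0,T_0]$. Equation (23) also gives $G\to0$ as $T\to0$. Gronwall's lemma applied to (28) then gives $G\equiv0$, so every subsequential limit solves (5).

This solution is unique. Indeed $U'>0$ forces $W>0$ for $T>0$, and then

$$
T=\int_0^{D}\frac{dD_1}{2\sqrt{W_0^2+U(D_1)/8}} .
$$

The whole family therefore converges on $(0,T_0]$.

To continue beyond $T_0$, surround this trajectory on $[T_0,T_*]$ by a thin tube in which $D$ is bounded away from zero, $G<G_0$ and $|W|<K$. Suppose that $(D_\delta,W_\delta)$ reached the boundary of the tube along a sequence $\delta\to0$. Apply the same argument up to the first exit time, starting from $G(T_0)=0$. The limit again solves (5), so the distance from the trajectory at the exit time tends to zero, which is a contradiction.

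Convergence thus holds up to $T_*$. Finally, (16) gives the bound on the remainders, and (26) with $G\to0$ gives the convergence of $\theta$. This proves Theorem 1. ∎
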